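\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amssymb}
\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{defi}{\bf Definition}[section]
\newtheorem{nota}{\bf Notation}[section]
\newtheorem{lem}{\bf Lemma}[section]

\begin{document}
\begin{center}
{\bf Triple arrays from finite projective planes, without ovals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bagchi and Bagchi (2026) showed that a projective plane of odd order $n$ containing an oval gives rise to an $(n+1)\times n^2$ triple array on $n(n+1)$ symbols. We give a simpler proof, in which no oval is needed. It colours the flags of an affine plane by a Latin square and corrects the colouring twice, using only the incidence axioms. With a different Latin square, the same proof works for even orders $n \geq 8$. Together with the known arrays for $n=4$, this settles Agrawal's conjecture for projective planes.
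\end{abstract}

\section{Introduction}

Consider a $p\times q$ array on $v$ symbols in which no symbol is repeated in a row or in a column, and all symbols occur equally often. It is called a \textbf{triple array} if each of the following three numbers is constant:
\begin{itemize}
\item (RR) the number of symbols shared by two distinct rows,
\item (CC) the number of symbols shared by two distinct columns,
\item (RC) the number of symbols shared by a row and a column.
\end{itemize}
It is \textbf{extremal} if $v=p+q-1$. Its two \textbf{marginals} are the family of the symbol sets of its rows and the family of the symbol sets of its columns. Three infinite series of non-trivial triple arrays are in the literature, due to Preece et al \cite{pree}, Nilson and Cameron \cite{nil}, and Bagchi and Bagchi \cite{bb}. All three are extremal.

The following recipe for the marginals goes back to Agrawal \cite{agar}. We take the notation from \cite{bb} and the terminology from Gordeev and \"Ohman \cite{gor}.

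\begin{nota} For a point $\omega$ of a symmetric $2-(v,k,\lambda)$ design $D$, $\mathbb{A}(D,\omega)$ is the pair of families consisting of (i) the complements of the blocks containing $\omega$, and (ii) the blocks missing $\omega$. \end{nota}

\begin{defi} $\mathbb{A}(D,\omega)$ is \textbf{orderable} if it is the pair of marginals of a triple array. \end{defi}

McSorley et al \cite[Theorem 5.2]{mcsor} proved that the marginals of every extremal triple array are of this form. In the other direction, we have the following conjecture, in the form given to it in \cite{gor}.

\textbf{Agrawal's conjecture}: $\mathbb{A}(D,\omega)$ is orderable whenever $k-\lambda>2$.

The designs with $\lambda=1$ are the projective planes, and for these $n=k-\lambda$ is the order. The main theorem of \cite{bb} states that $\mathbb{A}(\Pi,\omega)$ is orderable if $\Pi$ is a projective plane of odd order and $\omega$ lies on an oval of $\Pi$. Its proof rests on the geometry of the tangents to an oval in a plane of odd order. From the tangents it builds several families of sets, and three lemmas determine how these sets partition the plane and meet one another.

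In Theorem 2.1 below we reach the same conclusion for every point of every plane of odd order. In place of the oval and its tangents we use two points and a line. The array comes from one formula and two rounds of exchanges, and no outside result is quoted in the proof. Afterwards we observe that even orders can be treated in the same way (Theorem 2.2), so that Agrawal's conjecture is true for $\lambda=1$.

Several ingredients are borrowed. The passage to an affine plane is essentially the reformulation by derangements in \cite[Section 8]{gor}. Bailey et al \cite{bai} used Latin squares to construct arrays of this shape satisfying (RR) and (RC). The plan of our first two steps is implicit in the array of \cite{bb}, as a remark below explains. The third step uses Kempe's classical interchange of two colours along a path. What is new is that a single pencil of lines does the work of the oval, except at one point and one line, and that these two can be repaired together.

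\section{Construction}

We first restate the problem. Let $\omega$ be a point of a projective plane $\Pi$ of order $n$. Dualising $\Pi$, and taking $\omega$ as the line at infinity, we get an affine plane $\mathcal{A}$ of order $n$. The points of $\mathcal{A}$ are the lines of $\Pi$ missing $\omega$. The lines of $\mathcal{A}$ are the points of $\Pi$ other than $\omega$. The $n+1$ \textbf{directions} (parallel classes) of $\mathcal{A}$ are the lines of $\Pi$ through $\omega$. From here on, points and lines are those of $\mathcal{A}$.

A \textbf{flag} is a pair $(X,\ell)$, where $X$ is a point on the line $\ell$. We shall colour the flags, using the directions as colours. Call a point \textbf{good} if its $n+1$ flags have all the $n+1$ colours. Call a line \textbf{good} if its $n$ flags have all the $n$ colours other than its own direction.

\begin{lem} If some colouring makes all points and lines good, then $\mathbb{A}(\Pi,\omega)$ is the pair of marginals of an $(n+1)\times n^2$ extremal triple array. \end{lem}

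\textbf{Proof:} In row $i$ and column $X$, put the line $\ell$ for which $(X,\ell)$ has colour $i$. Column $X$ then lists the lines through $X$, once each, and row $i$ lists the lines not of direction $i$, once each. So the marginals are $\mathbb{A}(\Pi,\omega)$. Each of the $n^2+n$ symbols occurs $n$ times, and the numbers in (RR), (CC), (RC) are $n^2-n$, $1$, $n$. $\Box$

\medskip
\textbf{Construction of a triple array.}

Let $n$ be odd. Our Latin square is the one given by the standard one-factorization of the complete graph on $n+1$ vertices.

\begin{nota} Put $\Omega=\mathbb{Z}_n\cup\{\infty\}$. For $d\in\mathbb{Z}_n$, let $\pi_d$ be the permutation of $\Omega$ which interchanges $d$ and $\infty$, and sends every other $x$ to $2d-x$. Since $n$ is odd,
\begin{equation}\label{latin}
\{\pi_d(x): d\in\mathbb{Z}_n\}=\Omega\setminus\{x\}\quad\text{for each } x\in\Omega .
\end{equation}
\end{nota}

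\begin{nota} Call one direction vertical and another horizontal. Fix two horizontal lines $H,K$ and two points $P,S$ on $H$. Let $K^0$ consist of the $n-2$ points of $K$ which are not on the vertical lines through $P$ and $S$. For $Q\in K^0$, let $a(Q)$ and $b(Q)$ be the directions of $PQ$ and $SQ$, respectively. These two directions are distinct, and neither is vertical or horizontal. Also, the maps $a$ and $b$ are one-to-one.

We name the directions by the elements of $\Omega$, with $\infty$ for the vertical and $0$ for the horizontal.
\end{nota}

\begin{lem} If $n\geq5$, the names can be chosen so that $a(Q)\neq 2b(Q)$ for all $Q\in K^0$. \end{lem}

\textbf{Proof:} Under a uniformly random naming, each of the $n-2$ equations $a(Q)=2b(Q)$ holds with probability $1/(n-2)$. So on average one equation holds, and it is enough to find a naming under which two hold. As $|K^0|\geq3$, there are $Q\neq Q'$ in $K^0$ with $a(Q')\neq b(Q)$. Name $b(Q),a(Q)$ as $1,2$. Name $b(Q'),a(Q')$ as $2,4$ if $b(Q')=a(Q)$, and as $-1,-2$ otherwise. $\Box$

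\begin{theo} Let $\omega$ be any point of a projective plane $\Pi$ of odd order $n$. Then $\mathbb{A}(\Pi,\omega)$ is the pair of marginals of an $(n+1)\times n^2$ extremal triple array. In particular, it is orderable. \end{theo}

\textbf{Proof:} Name the directions as in Lemma 2.2 (arbitrarily if $n=3$). Index the vertical lines as $V_x$, $x\in\mathbb{Z}_n$, so that $P\in V_0$ and $Q\in V_{2b(Q)}$ for all $Q\in K^0$. This is possible since the residues $2b(Q)$ are distinct and non-zero. The one index left over, say $s$, goes to the vertical line through $S$. We construct a colouring as in Lemma 2.1.

\smallskip
\textbf{Step 1.} For $X\in V_x$, give the flag $(X,V_x)$ the colour $x$, and give $(X,\ell)$ the colour $\pi_d(x)$ if $\ell$ has direction $d\neq\infty$.

Every point is good by (\ref{latin}). A line of direction $d\neq\infty$ meets each $V_x$ once, so it receives every colour except $\pi_d(\infty)=d$. Thus only the vertical lines fail to be good.

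\smallskip
\textbf{Step 2.} At each point $X\in V_x$ with $x\neq0$, exchange the colours of $(X,V_x)$ and $(X,PX)$, unless $PX$ has direction $x$. Also, give colour $0$ to all the flags at $P$ except $(P,H)$, which keeps its colour $\pi_0(0)=\infty$.

The points other than $P$ remain good. Let $x\neq0$. As $X$ runs over $V_x$, the direction $d$ of $PX$ runs over $\mathbb{Z}_n$. So $V_x$ now has the colours $\pi_d(x)$ for $d\neq x$, together with $x$ in place of $\pi_x(x)=\infty$. By (\ref{latin}), it is good. The line through $P$ of direction $d\neq\infty$ now has colour $\infty$ where it meets $V_d$, and colour $x$ where it meets any other $V_x$. So it is good as well. No other line has changed.

Thus only $P$ and $V_0$ fail to be good. Each of them has $n$ flags of colour $0$, and the remaining flag at $P$ has colour $\infty$.

\smallskip
\textbf{Step 3.} Suppose first that $n\geq5$. Take $Q\in K^0$, and put $b=b(Q)$ and $t=2b$, so that $Q\in V_t$. Let $R$ be the point where $SQ$ meets $V_0$. We have the following path in the incidence graph, with each flag marked by its present colour:
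\[
P\ \overset{0}{\text{---}}\ PQ\ \overset{t}{\text{---}}\ Q\ \overset{0}{\text{---}}\ SQ\ \overset{t}{\text{---}}\ R\ \overset{0}{\text{---}}\ V_0 .
\]
Indeed, $(Q,PQ)$ received colour $t$ in Step 2, because $a(Q)\neq t$. The line $SQ$ misses $P$, so it retains its colours $\pi_b(t)=0$ at $Q$ and $\pi_b(0)=t$ at $R$. Interchange $0$ and $t$ along this path. The inner vertices remain good, while each of $P$ and $V_0$ trades one $0$ for a $t$.

Paths belonging to different $Q$ have no inner vertex in common, since the lines $PQ$ and $SQ$, $Q \in K^0$, are all distinct, and the lines $SQ$ meet one another only at $S\notin V_0$. So we may make the interchange for every $Q\in K^0$.

If $n=3$, there is only one $Q$, and necessarily $a(Q)=t$, so that Step 2 made no exchange at $Q$. Let $Y$ be the point of $V_t$ for which $PY$ has direction $b$. Step 2 did make an exchange at $Y$, and we interchange $0$ and $t$ along this path instead:
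\[
P\ \overset{0}{\text{---}}\ PY\ \overset{t}{\text{---}}\ Y\ \overset{0}{\text{---}}\ V_t\ \overset{t}{\text{---}}\ Q\ \overset{0}{\text{---}}\ SQ\ \overset{t}{\text{---}}\ R\ \overset{0}{\text{---}}\ V_0 .
\]

In either case, each of $P$ and $V_0$ now has colour $0$ twice, and every colour in $\mathbb{Z}_n\setminus\{0,s\}$ once. Their common flag $(P,V_0)$ is on none of the paths, so it still has colour $0$. Recolour it $s$. Now all points and lines are good, and Lemma 2.1 completes the proof. $\Box$

\medskip
\textbf{Remark}: The array of \cite{bb} has the following description in our terms. The tangent to the oval at $\omega$ is the vertical direction. The other tangents become $n$ points $P_x$ of $\mathcal{A}$, one on each vertical line, no three collinear. They are indexed so that the only non-vertical line meeting this set in $P_x$ alone has direction $x$, and the vertical lines are indexed so that $P_x\notin V_x$. Let $\pi_d$ interchange $d$ with $\infty$, and $x$ with $y$ whenever $P_xP_y$ has direction $d$. Carry out Step 1, and then make the exchanges of Step 2 on every $V_x$, with $P_x$ in the role of $P$. The vertical lines become good as before. A line $P_xP_y$ trades $y$ for $x$ on $V_x$ and $x$ for $y$ on $V_y$, so it stays good, and no other line changes. Thus the oval serves to make the exchanges cancel in pairs. In Theorem 2.1 they compensate one another along whole lines through $P$, and this requires no special configuration.

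\medskip
\textbf{Planes of even order.}

Nothing in this part is needed for Theorem 2.1.

\begin{theo} $\mathbb{A}(\Pi,\omega)$ is orderable for every point $\omega$ of every projective plane $\Pi$ of order $n\geq3$. \end{theo}

\textbf{Proof:} We may assume that $n$ is even. There is no plane of order $6$ \cite{br}. For $n=4$, triple arrays of size $5\times16$ on $20$ symbols are known to exist (see \cite{gor}). By the theorem of McSorley et al quoted above, their marginals come from a plane of order $4$ and one of its points. The only such plane is $PG(2,4)$ (see \cite{cam}), and its automorphism group is transitive on points. This disposes of $n=4$.

Now let $n\geq8$. Suppose that $\Omega=Z\cup\{\infty\}$, where $Z$ is an $n$-set with a distinguished element $0$. Suppose also that $\pi_d$, $d\in Z$, are permutations of $\Omega$ such that
\begin{itemize}
\item[(i)] for any $x\neq y$ in $\Omega$, exactly one $\pi_d$ sends $x$ to $y$, and
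\item[(ii)] each $\pi_d$ interchanges $\infty$ with $d$, and has $0$ in a cycle of length two.
\end{itemize}
Then (\ref{latin}) holds with $Z$ for $\mathbb{Z}_n$, and $d\mapsto\pi_d(0)$ permutes $Z\setminus\{0\}$ without fixed points. The proof of Theorem 2.1 applies word for word, with $\pi_d(0)$ in place of $2d$. So does the computation of the average in Lemma 2.2. To find a naming under which two equations hold, note that each of the $n-2\geq4$ pairs $(b(Q),a(Q))$ shares an entry with at most two others. Hence two of these pairs are disjoint. For the same reason two of the pairs $(d,\pi_d(0))$, $d\neq0$, are disjoint, and we use the latter as the names of the former.

It remains to find the permutations, which we do by the usual method of differences. Let $\Omega=\mathbb{Z}_{n-3}\cup\{e_0,e_1,e_2,e_3\}$, and note that $n-3$ is odd and at least $5$. Let $\rho$ have the cycles
\[
(0,\,e_0),\quad (1,\,e_1),\quad (-1,\,e_2),\quad (2,\,e_3,\,-2),\quad\text{and}\quad (y,\,-y)\ \text{ for } y\neq0,\pm1,\pm2 .
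\]
Take the $n-3$ permutations obtained by adding a constant to all the residues in these cycles. Take three more, which add $-2$, $2$ and $-4$, respectively, to every residue, and act on the $e_i$ as the three products of two disjoint transpositions.

Under $\rho$, each $e_i$ is the image of a residue and is sent to a residue. The differences $\rho(y)-y=-2y$, for $y\neq0,\pm1,2$, are the non-zero residues other than $-2,2,-4$, once each. Hence our $n$ permutations satisfy (i). All of them have $e_0$ and $e_1$ in cycles of length two. So (ii) holds when $e_0,e_1$ play the roles of $\infty,0$ and each permutation is indexed by its image of $e_0$. $\Box$

\medskip
\textbf{A concrete instance}. Let $\mathcal{A}$ be the affine plane over $\mathbb{Z}_5$, with $P=(0,0)$, $S=(1,0)$ and $K^0=\{(2,1),(3,1),(4,1)\}$. Give the slopes $0,1,2,3,4$ the names $0,1,2,4,3$. The pairs $(b(Q),a(Q))$ are then $(1,4),(4,2),(2,3)$, in accordance with Lemma 2.2. The line $V_x$ consists of the points with first co-ordinate $x$, and $s=1$.

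Theorem 2.1 yields the $6\times25$ triple array $(A_0\ A_1\ A_2\ A_3\ A_4)$ shown below. The rows are in the order $0,1,2,3,4,\infty$, and the columns of $A_x$ are the points $(x,0),\dots,(x,4)$. The entry $mc$ stands for the line $y=mx+c$.
\[
A_0=\begin{pmatrix}
10&V_0&32&23&14\\
V_0&41&42&43&44\\
30&11&12&13&V_0\\
20&31&V_0&33&34\\
40&21&22&V_0&24\\
00&01&02&03&04
\end{pmatrix},\quad
A_1=\begin{pmatrix}
41&42&43&44&V_1\\
00&V_1&20&30&40\\
32&33&34&V_1&31\\
23&24&V_1&21&22\\
V_1&01&02&03&04\\
14&10&11&12&13
\end{pmatrix},
\]
\[
A_2=\begin{pmatrix}
13&30&V_2&11&12\\
34&V_2&31&32&33\\
00&14&10&40&V_2\\
V_2&01&02&03&04\\
42&43&44&V_2&41\\
21&22&23&24&20
\end{pmatrix},\quad
A_3=\begin{pmatrix}
31&20&33&34&V_3\\
24&V_3&21&22&23\\
V_3&01&02&03&04\\
00&32&V_3&10&30\\
12&13&14&V_3&11\\
43&44&40&41&42
\end{pmatrix},
\]
\[
A_4=\begin{pmatrix}
22&40&24&V_4&21\\
V_4&01&02&03&04\\
44&V_4&41&42&43\\
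11&12&13&14&V_4\\
00&23&V_4&20&10\\
33&34&30&31&32
\end{pmatrix}.
\]

\begin{thebibliography}{9}

\bibitem{agar} H. Agrawal, Some methods of construction of designs for two-way elimination of heterogeneity, J. Amer. Statist. Assoc. 61 (1966), 1153--1171.

\bibitem{bb} S. Bagchi and B. Bagchi, Triple arrays from ovals in finite projective planes, arXiv:2607.20275 (2026).

\bibitem{bai} R. A. Bailey, P. J. Cameron and T. Nilson, Sesqui-arrays, a generalisation of triple arrays, Australas. J. Combin. 71 (2018), 427--451.

\bibitem{br} R. H. Bruck and H. J. Ryser, The nonexistence of certain finite projective planes, Canad. J. Math. 1 (1949), 88--93.

\bibitem{cam} P. J. Cameron and J. H. van Lint, Designs, Graphs, Codes and their Links, Cambridge University Press, 1991.

\bibitem{gor} A. Gordeev and L.-D. \"Ohman, Resolvable triple arrays, Electron. J. Combin. 33(2) (2026), P2.35; arXiv:2512.08681.

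\bibitem{mcsor} J. P. McSorley, N. C. K. Phillips, W. D. Wallis and J. L. Yucas, Double arrays, triple arrays and balanced grids, Des. Codes Cryptogr. 35 (2005), 21--45.

\bibitem{nil} T. Nilson and P. J. Cameron, Triple arrays from difference sets, J. Combin. Des. 25 (2017), 494--506.

\bibitem{pree} D. A. Preece, W. D. Wallis and J. L. Yucas, Paley triple arrays, Australas. J. Combin. 33 (2005), 237--246.

\end{thebibliography}

\end{document}
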